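\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\gH{\mathfrak H}
\newcommand\gL{\mathfrak L}
\newcommand\gS{\mathfrak S}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\cU{\mathcal U}
\newcommand\cB{\mathcal B}
\newcommand\sT{\mathsf T}
\newcommand\od{\mathrm{od}}
\newcommand\sea{\mathrm{sea}}
\newcommand\eps{\varepsilon}
\newcommand\vp{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

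\title[The Dirac sea and the emergence of the meson field]{The cubic Dirac equation with a Dirac sea and the emergence of the meson field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the many-body Dirac-Klein-Gordon system and its strong coupling limit, the cubic Dirac equation, for Hilbert-Schmidt perturbations of the Dirac sea in three dimensions, and we remove the ultraviolet cut-off $\Lambda$. After mass renormalization, the scalar field of every solution with energy $O(\log\Lambda)$ follows a non-linear Klein-Gordon equation, on arbitrarily long time intervals. This holds uniformly in the bare coupling constant. In particular it holds for the cubic Dirac equation, in which the field has no dynamics of its own: its kinetic term and its self-interaction are generated by the sea. At the critical coupling the limit is the Higgs equation, for a meson of twice the fermion mass, as predicted by Nambu and Jona-Lasinio and by Eguchi and Sugawara. We also prove that the energy converges to the corresponding Ginzburg-Landau functional, and that every finite-energy solution of the limit equation is attained.
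\end{abstract}

\maketitle

\section{Introduction}

In the relativistic mean-field theory of nuclei, nucleons are Dirac particles that interact through classical meson fields. Lampart, Le Treust, Rota Nodari and Sabin \cite{LLRS} proved that heavy, strongly coupled mesons can be eliminated. The Dirac-Klein-Gordon system then converges to a cubic Dirac equation, for one spinor as well as for a Hilbert-Schmidt density matrix. Their states contain no Dirac sea. They proposed as the next problem to treat Hilbert-Schmidt perturbations of the sea, as in Bogoliubov-Dirac-Fock theory, together with the renormalization that this requires.

We study this problem here, and find that the sea reverses the picture. Even if the meson has been eliminated from the equations, it reappears as a collective motion of the sea when the ultraviolet cut-off is removed. It has a finite mass and solves a non-linear, Lorentz invariant wave equation with explicit coefficients. This is the mean-field form of the mechanism by which a purely fermionic theory produces a composite Higgs field. We prove it for large fields, assuming only a bound on the energy.

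\subsection{The dynamical problem}

Let $D=-i\bm\alpha\cdot\nabla+\beta m$ be the Dirac operator on $L^2(\R^3,\C^4)$, with $m>0$. The matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute and square to one. We set
\[
E=|D|=\sqrt{m^2-\Delta},\qquad \Theta=D/E,\qquad P_\pm=\tfrac12(1\pm\Theta).
\]
Fix a Lipschitz function $f:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and let $F=f(|{-i\nabla}|/\Lambda)$. Operators act on the space $\gH_\Lambda$ of $L^2$ spinors with Fourier support in $\{|p|\le\Lambda\}$. Fields belong to the space $\gL_\Lambda$ of real $L^2$ functions with Fourier support in $\{|\xi|\le2\Lambda\}$, since higher frequencies do not couple to the fermions.

A \emph{state} is an operator $\Gamma$ on $\gH_\Lambda$ with
\[
0\le\Gamma\le1,\qquad Q:=\Gamma-P_-\in\gS^2,\qquad \Gamma(1-\Gamma)\in\gS^1,
\]
where $\gS^r$ are the Schatten classes. It is \emph{pure} if $\Gamma^2=\Gamma$. Its densities $\rho_s$ and $J=(\rho_v,\bm J)$ are the traces over $\C^4$ of $(FQF)(x,x)$ against $\beta$ and $(1,\bm\alpha)$. We consider the system
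\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&i\partial_t\Gamma=\big[D+F(\beta S+V-\bm\alpha\cdot\bm\omega)F,\Gamma\big],\\
&g_\sigma^{-2}(\partial_t^2-\Delta)S+\gamma_\sigma^{-1}S=-\rho_s,\\
&\omega:=(V,\bm\omega)=\gamma_\omega J,
\end{aligned}\right.
\end{equation}
with $g_\sigma\in(0,\infty]$, $\gamma_\sigma>0$ and $\gamma_\omega\ge0$. For $g_\sigma<\infty$, the field $S$ is a Klein-Gordon field with bare mass $m_\sigma=g_\sigma/\sqrt{\gamma_\sigma}$, and the data are $(\Gamma,S,\partial_tS)$. For $g_\sigma=\infty$ we have $S=-\gamma_\sigma\rho_s$, the only datum is $\Gamma$, and \eqref{eq:sys} is the many-body cubic Dirac equation of \cite{LLRS} with the sea included. All solutions are global (Proposition~\ref{prop:exist}) and conserve the energy
\begin{multline}\label{eq:energy}
\cE=\Tr\big(E(Q^2+\Gamma-\Gamma^2)\big)+\int_{\R^3}\Big(S\rho_s+\frac{S^2}{2\gamma_\sigma}+\frac{|\partial_tS|^2+|\nabla S|^2}{2g_\sigma^2}\Big)\\
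+\frac{\gamma_\omega}2\int_{\R^3}\big(\rho_v^2-|\bm J|^2\big).
\end{multline}
The first term is the usual interpretation of $\Tr(DQ)$, see \cite{BBHS,HLSp}.

Two divergent constants govern the limit $\Lambda\to\infty$, namely
\[
b_\Lambda=\frac2{(2\pi)^3}\int_{\R^3}\frac{F(p)^4}{E(p)}\,dp\sim\Lambda^2,\qquad Z=\frac{\log\Lambda}{4\pi^2}.
\]
We replace the bare constants $g_\sigma,\gamma_\sigma$ by $\kappa,\mu$, defined by
\begin{equation}\label{eq:ren}
g_\sigma^{-2}=\kappa Z,\qquad \gamma_\sigma^{-1}=b_\Lambda+\mu Z,
\end{equation}
and we assume, for some fixed $M\ge2$, that
\begin{equation}\label{eq:par}
0\le\kappa\le M,\qquad 0\le\mu\le M,\qquad 0\le\gamma_\omega b_\Lambda\le1-1/M.
\end{equation}
The second relation in \eqref{eq:ren} is a mass renormalization; we explain after Theorem~\ref{thm:energy} why it is needed. For $\mu=0$ it is the gap equation of Nambu and Jona-Lasinio \cite{NJL}. The last condition in \eqref{eq:par} says, essentially, that $\gamma_\omega<\gamma_\sigma$.

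The limit equation will be
\begin{equation}\label{eq:KG}
(1+\kappa)(\partial_t^2-\Delta)S+U'(S)=0,\qquad U(S)=\frac\mu2S^2+\frac12\big((m+S)^2-m^2\big)^2.
\end{equation}
It is globally well-posed in $H^1\times L^2$. Being of second order, it needs an initial velocity, which for $g_\sigma=\infty$ has to be read off from $\Gamma$. For a real function $\vp$, let $W_\vp=F\beta\vp F$, and let $B_\vp$ be the Hilbert-Schmidt operator determined by
\[
\Theta B_\vp+B_\vp\Theta=0,\qquad i[D,B_\vp]=P_+W_\vp P_-+P_-W_\vp P_+ .
\]
It is given explicitly in \eqref{eq:AB}. We define $\Pi_\sea,\Pi\in\gL_\Lambda$ by
\begin{equation}\label{eq:Pi}
\langle\vp,\Pi_\sea\rangle=\frac1Z\Tr(B_\vp Q),\qquad \Pi=\frac{\Pi_\sea+\kappa\,\partial_tS}{1+\kappa}.
\end{equation}
Finally, we split $S=S_\flat+S_\sharp$, where $S_\flat$ contains the frequencies $|\xi|\le\sqrt\Lambda$.

\begin{theorem}\label{thm:dyn}
There are constants $C$ and $\Lambda_0$, depending only on $m$, $f$ and $M$, with the following property. Let $\Lambda\ge\Lambda_0$, assume \eqref{eq:par}, and consider any solution of \eqref{eq:sys} with
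\[
\cE\le\eps^2Z,\qquad 0<\eps\le M.
\]
Let $S_*$ be the solution of \eqref{eq:KG} with $(S_*,\partial_tS_*)|_{t=0}=(S_\flat,\Pi)|_{t=0}$. Then, for all $t\in\R$,
\[
\|S_*(t)\|_{H^1}+\|\partial_tS_*(t)\|_{L^2}\le C\eps,\qquad \|\omega(t)\|_{L^2}\le C\eps\sqrt Z/\Lambda,
\]
and
\begin{equation}\label{eq:main}
\|S(t)-S_*(t)\|_{L^2}+\|\Pi(t)-\partial_tS_*(t)\|_{H^{-1}}\le\frac{C\eps\,e^{C|t|}}{(\log\Lambda)^{1/8}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Consider solutions of \eqref{eq:sys} indexed by $\Lambda\to\infty$, with parameters satisfying \eqref{eq:par} and $(\kappa_\Lambda,\mu_\Lambda)\to(\kappa,\mu)$. Suppose that $\cE=O(\log\Lambda)$ and that $(S,\Pi)|_{t=0}\to(S_0,S_1)$ in $L^2\times H^{-1}$. Then $(S_0,S_1)\in H^1\times L^2$ and
\[
S\to S_*\quad\text{in }\mathcal C([-T,T],H^s)\quad\text{for all }T>0,\ s<1,
\]
where $S_*$ solves \eqref{eq:KG} with data $(S_0,S_1)$. If $(S_0,S_1)\in H^2\times H^1$, then moreover the propagator of the Hamiltonian in \eqref{eq:sys}, acting on $L^2(\R^3,\C^4)$, converges strongly to that of $D+\beta S_*(t)$.
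\end{corollary}

For the cubic Dirac equation with $\mu=0$, the effective mass $\phi=m+S$ thus solves in the limit
\begin{equation}\label{eq:higgs}
(\partial_t^2-\Delta)\phi+2(\phi^2-m^2)\phi=0 .
\end{equation}
There is no free parameter in this equation, and no trace of $f$ or $\gamma_\omega$. Small oscillations about $\phi=m$ have mass $2m$. Since the error in \eqref{eq:main} is proportional to $\eps$, this statement on the mass remains meaningful for states of bounded energy, where $\eps\sim Z^{-1/2}$.

The same limit is obtained from the Dirac-Klein-Gordon system whenever $g_\sigma^2\log\Lambda\to\infty$, in particular for every fixed $g_\sigma$. In this form the equivalence of the two models survives the introduction of the sea. In \cite{LLRS}, however, the fields oscillate without converging and their initial data are forgotten. Here the field converges and keeps its two Cauchy data. On the other hand, the fermions become test particles: because of the Pauli principle, real particles of total energy $O(\log\Lambda)$ are too dilute to act on $S$ at leading order.

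The value $2m$ was predicted in \cite{NJL}. Eguchi and Sugawara \cite{ES} obtained Higgs-type equations such as \eqref{eq:higgs} formally, by keeping the divergent terms of an expansion in the field. The equivalence of Yukawa and four-fermion models is discussed in \cite{HHJKS,ZJ}. We know of no earlier rigorous derivation of \eqref{eq:higgs}.

The mathematical literature on the interacting sea concerns mostly electromagnetic forces. In the Bogoliubov-Dirac-Fock model \cite{CI}, global dynamics were constructed at fixed cut-off \cite{HLSp}, and large cut-offs and charge renormalization were analysed for stationary states \cite{HLS,GLS}; see also \cite{GHLS}. For a recent linearized analysis of a renormalized back-reaction problem, see \cite{GMMPS}. For the cubic Dirac equation without sea, see \cite{CH,CHN} and the references therein.

The closest results are in BCS theory. There, the static Ginzburg-Landau functional was derived in \cite{FHSS}, whereas the dissipative time-dependent Ginzburg-Landau equation was shown to fail in \cite{FHScS}. Hainzl and Schlein \cite{HS} derived the Gross-Pitaevskii equation for tightly bound pairs. We share their strategy of extracting the form of the state from the conserved energy and then testing the equation of motion. Their pairs are separated from the continuum by a gap. Our meson is not: for $\kappa=0$ its mass lies at or above the threshold for pair creation.

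As in \cite{LLRS}, there is no exchange term in \eqref{eq:sys}. We treat the vector interaction only in its instantaneous form.

\subsection{The variational problem}

Our second result shows that $\log\Lambda$ is the right energy scale, and that Theorem~\ref{thm:dyn} reaches all finite-energy solutions of \eqref{eq:KG}. The energy of that equation is the Ginzburg-Landau functional
\[
\cH(S_0,S_1)=\int_{\R^3}\frac{1+\kappa}2\big(S_1^2+|\nabla S_0|^2\big)+U(S_0),
\]
which we set equal to $+\infty$ if $S_0\notin H^1$.

\begin{theorem}\label{thm:energy}
Let $\Lambda\to\infty$, with parameters satisfying \eqref{eq:par} and $(\kappa_\Lambda,\mu_\Lambda)\to(\kappa,\mu)$.
\begin{enumerate}[label=(\roman*)]
\item For any data for \eqref{eq:sys} such that $(S,\Pi)\rightharpoonup(S_0,S_1)$ weakly in $L^2\times L^2$, we have
\[
\liminf\,\cE/Z\ge\cH(S_0,S_1).
\]
\item For every $(S_0,S_1)\in H^1\times L^2$ there are data for \eqref{eq:sys}, with $\Gamma$ pure, such that
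\[
(S,\Pi)\to(S_0,S_1)\ \text{ in }L^2\times L^2,\qquad \cE/Z\to\cH(S_0,S_1).
\]
\end{enumerate}
\end{theorem}

The proofs also show what happens for other choices of $\gamma_\sigma$ (Remark~\ref{rk:tri}). If $\mu\to+\infty$, then $S\to0$ for all states of energy $O(\log\Lambda)$. If $\mu$ stays below a negative constant, and in particular if $\gamma_\sigma$ is kept fixed, then $P_-$ is not the ground state for large $\Lambda$.

\subsection{Heuristics}

Consider translation invariant states with $\omega=0$, and ignore the shape of the cut-off. Following Anderson \cite{And}, write
\[
1-2\Gamma(p)=x\,\bm\alpha\cdot\hat p+y\,\beta+z\,i\beta\bm\alpha\cdot\hat p,\qquad \hat p=p/|p|.
\]
The vector $(x,y,z)$ precesses about $(|p|,\phi,0)$, where $\phi=m+S$. This gives the exact relation $y=\phi x/|p|-\ddot y/(4|p|^2)$. For large $|p|$ the vector should be almost aligned with its axis, so that $y\approx\phi/|p|$ and $x\approx1-\phi^2/(2|p|^2)$. Inserting this on the right-hand side, we find
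\[
y\approx\frac\phi{|p|}-\frac{\ddot\phi+2\phi^3}{4|p|^3}.
\]
Integrating over $|p|\le\Lambda$ and subtracting the vacuum gives
\[
-\rho_s\approx b_\Lambda S-Z\big(\ddot S+2(\phi^2-m^2)\phi\big).
\]
With \eqref{eq:ren}, this is \eqref{eq:KG}.

Two difficulties arise in making this rigorous. First, $S$ is not given but is determined by $\Gamma$, so no adiabatic theorem is available. For $g_\sigma=\infty$ the energy does not even contain derivatives of $S$. Second, the terms of interest, of size $\log\Lambda$, are hidden under terms of size $\Lambda^2$ that have to cancel.

Both are overcome by exact identities. The energy can be written as a sum of squares \eqref{eq:squares}, which bounds $\nabla S$ and the distance of $\Gamma$ from an explicit polarized vacuum. Then $\Pi_\sea$ satisfies an equation \eqref{eq:key} that contains no time derivative of $S$ other than those in the field equation. In it, the constraint $0\le\Gamma\le1$ turns the dangerous terms linear in $Q$ into quadratic ones, which the energy controls.

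\section{The dynamics}

\subsection{Functional setting}

From now on \eqref{eq:par} holds and $\Lambda$ is large. Constants in $\lesssim$ and $O(\cdot)$ depend only on $m,f,M$. We write $\|\cdot\|$ for the $L^2$ norm of functions and for the operator norm, $\|\cdot\|_r$ for the norm of $\gS^r$, and $\tr$ for the trace on $\C^4$. We use $\{X,Y\}=XY+YX$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Operators are described by their kernels $X(p,p')$ in momentum space, and a prime denotes evaluation at $p'$. Multiplication by $\vp$ has the kernel $(2\pi)^{-3}\hat\vp(p-p')$. For $X\in\gS^2$ we define
\[
(\sT X)(p,p')=\frac{2X(p,p')}{E+E'},\qquad \|X\|_E^2=\iint\frac{E+E'}2\tr\big(X(p,p')^*X(p,p')\big)\,dp\,dp',
\]
and denote the associated scalar product by $\langle\cdot,\cdot\rangle_E$. Thus $\{E,\sT X\}=2X$, and $\|X\|_E=\|E^{1/2}X\|_2$ for self-adjoint $X$. The part of $X$ that anticommutes with $\Theta$ is
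\[
X^\od=\tfrac12(X-\Theta X\Theta)=X-\tfrac14\{\Theta,\{\Theta,X\}\},
\]
and it satisfies $[D,X^\od]=\Theta\{E,X^\od\}$. Hence the self-adjoint operators
\begin{equation}\label{eq:AB}
w_\vp=\sT W_\vp,\qquad B_\vp=-\tfrac i4[\Theta,w_\vp]=-\tfrac i2\Theta w_\vp^\od,\qquad A_\vp=\tfrac14\sT w_\vp^\od
\end{equation}
satisfy
\begin{equation}\label{eq:comm}
i[D,A_\vp]=-B_\vp,\qquad i[D,B_\vp]=W_\vp^\od .
\end{equation}
Any product $w_\vp w_\psi$ is a multiple of the identity in the spin variables. For a real vector field $\eta=(\eta^0,\bm\eta)$ we put $\Omega_\eta=F(\eta^0-\bm\alpha\cdot\bm\eta)F$. Taking the trace on $\C^4$ first, we find
\begin{equation}\label{eq:zero}
\Tr(\Omega_\eta w_\psi)=0,\qquad \Tr(B_\vp w_\psi)=-\tfrac i4\Tr\big(\Theta[w_\vp,w_\psi]\big)=0 .
\end{equation}

The kernel of $\{\Theta,W_\vp\}$ is $(2\pi)^{-3}\hat\vp(p-p')F\,N(p,p')F'$, where
\begin{equation}\label{eq:N}
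N(p,p')=\frac mE+\frac m{E'}+\bm\alpha\cdot\Big(\frac pE-\frac{p'}{E'}\Big)\beta,\qquad |N|\lesssim\min\Big(1,\frac{\langle p-p'\rangle}{E+E'}\Big).
\end{equation}
Here we used $|E-E'|\le|p-p'|$ and $|p/E-p'/E'|\le2|p-p'|/\max(E,E')$.

We say that $X$ is \emph{dominated by} $\vp$ if $|X(p,p')|\lesssim|\hat\vp(p-p')|/E'$. The operators $W_\vp E^{-1}$, $\Omega_\vp E^{-1}$, $w_\vp$, $B_\vp$ and $A_\vp E$ are dominated by $\vp$. By \eqref{eq:N}, $\{\Theta,W_\vp\}$ and $\{\Theta,w_\vp\}E$ are dominated by $(1-\Delta)^{1/2}\vp$.

\begin{lemma}\label{lem:dom}
If $X$ is dominated by $\vp$, then
\begin{gather*}
\|X\|_2\lesssim\sqrt\Lambda\,\|\vp\|,\qquad \|XE^{-1/2}\|_2\lesssim\sqrt Z\,\|\vp\|,\qquad\|XE^{-1}\|_2\lesssim\|\vp\|,\\
\|XE\|\lesssim\|\vp\|_{H^2},\qquad \|X\|_4\lesssim\|\vp\|_{\dot H^{3/4}} .
\end{gather*}
\end{lemma}

\begin{proof}
The first three bounds follow by integrating $|X|^2$ over $|p'|\le\Lambda$. The fourth follows from Young's inequality and $\|\hat\vp\|_{L^1}\lesssim\|\vp\|_{H^2}$. Let $\tilde\vp$ be the function with Fourier transform $|\hat\vp|$. Since $\|X\|_4^2=\|X^*X\|_2$, a comparison of kernels gives $\|X\|_4\lesssim\|\tilde\vp E^{-1}\|_4$. We conclude with the Kato-Seiler-Simon inequality $\|g(x)h(-i\nabla)\|_4\lesssim\|g\|_{L^4}\|h\|_{L^4}$ \cite[Theorem 4.1]{Simon} and the embedding $\dot H^{3/4}\subset L^4$.
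\end{proof}

Let $2\le n\le4$, and let $X_j$ have the kernel $(2\pi)^{-3}\hat\psi_j(p-p')F\,k_j(p,p')F'$. Writing $p_j=p-\xi_1-\dots-\xi_j$, we have
\begin{equation}\label{eq:trace}
\Tr(X_1\cdots X_n)=\frac1{(2\pi)^{3(n-1)}}\int_{\xi_1+\dots+\xi_n=0}\ \prod_j\hat\psi_j(\xi_j)\ \Big(\int I(p)\frac{dp}{(2\pi)^3}\Big),
\end{equation}
where $I(p)=\tr\prod_jk_j(p_{j-1},p_j)F(p_j)^2$. If the last bracket is replaced by $1$, the right-hand side becomes $\int\psi_1\cdots\psi_n$. All our logarithms come from the next lemma.

\begin{lemma}\label{lem:log}
Let $R=2+m+\sum|\xi_j|$ and $L>0$. Suppose that $|I(p)|\le L\sum_jE(p_j)^{-3}\mathbf 1_{|p_j|\le3\Lambda}$, and that
\[
\big|I(p)-g(\hat p)|p|^{-3}\big|\le LR|p|^{-4}\qquad\text{for }2R\le|p|\le\Lambda/4,
\]
with $|g|\le L$. Then $(2\pi)^{-3}\int I=2Z\bar g+O(L\log R)$, where $\bar g$ is the mean of $g$ over the sphere.
\end{lemma}

\begin{proof}
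If $R\ge\Lambda/8$, both $\int I$ and $Z\bar g$ are $O(L\log R)$. Otherwise, the regions $|p|\le2R$ and $|p|\ge\Lambda/4$ contribute $O(L\log R)$ and $O(L)$. The remaining region gives $(2\pi^2)^{-1}\bar g\log(\Lambda/8R)+O(L)$.
\end{proof}

Note that $F(p_j)=1$ for all $j$ when $2R\le|p|\le\Lambda/4$. The quadratic divergence is carried by the Fourier multiplier
\[
b(\xi)=\frac4{(2\pi)^3}\int\frac{F^2F'^2}{E+E'}\,dp,\qquad p'=p+\xi .
\]
Indeed $b(0)=b_\Lambda$ and, by \eqref{eq:trace},
\begin{equation}\label{eq:T1}
\Tr(W_\vp w_\psi)=2\langle\vp,b\,\psi\rangle,\qquad \Tr(\Omega_\eta\sT\Omega_\eta)=2\langle\eta,b\,\eta\rangle .
\end{equation}

\begin{lemma}\label{lem:b}
We have $0\le b\le b_\Lambda$. For $|\xi|\le2\Lambda$,
\[
b_\Lambda-b(\xi)\gtrsim|\xi|^2\big(1+Z\,\mathbf 1_{|\xi|\le\sqrt\Lambda}\big),\qquad b_\Lambda-b(\xi)=\tfrac13Z|\xi|^2+O\big(|\xi|^2\log(2+|\xi|)\big).
\]
\end{lemma}

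\begin{proof}
We write $b_\Lambda=(2\pi)^{-3}\int(F^4/E+F'^4/E')\,dp$ and obtain
\begin{equation}\label{eq:bdiff}
b_\Lambda-b(\xi)=\int\frac{(F^2E'-F'^2E)^2+EE'(F^2-F'^2)^2}{EE'(E+E')}\,\frac{dp}{(2\pi)^3}\ge0 .
\end{equation}
If $m\le|p|\le\Lambda/2$ and $p\cdot\xi\ge\frac12|p||\xi|$, then $F=1$ and $F^2E'-F'^2E\ge E'-E\gtrsim|\xi|$. Hence
\[
b_\Lambda-b(\xi)\gtrsim|\xi|^2\int_m^{\Lambda/2}\frac{r\,dr}{(r+|\xi|)^2},
\]
which gives the lower bound. On the support of the integrand in \eqref{eq:bdiff} we have $|p|,|p'|\le3\Lambda$ and $|F^2-F'^2|\lesssim|\xi|/\Lambda$, so the numerator is $O(|\xi|^2)$. Lemma~\ref{lem:log} therefore applies with $L\lesssim|\xi|^2$ and $g=\frac12(\hat p\cdot\xi)^2$.
\end{proof}

\begin{remark}
This is where the regularity of $f$ matters. For a sharp cut-off, \eqref{eq:bdiff} is of order $\Lambda|\xi|$, and this artefact would dominate the kinetic term.
\end{remark}

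\begin{lemma}\label{lem:traces}
For $\vp,\psi,\psi_j\in\gL_\Lambda$ we have
\begin{align}
\Tr(A_\vp w_\psi)=\Tr(B_\vp\sT B_\psi)&=2Z\langle\vp,\psi\rangle+O(\|\vp\|\|\psi\|_{H^{3/4}}),\label{eq:T2}\\
\tfrac14\Tr\big(\{\Theta,W_\vp\}\{\Theta,w_\psi\}\big)&=2Z\langle\vp,(4m^2-\tfrac23\Delta)\psi\rangle+O(\|\vp\|_{H^2}\|\psi\|_{H^{3/4}}),\label{eq:T3}\\
\tfrac14\Tr\big(\{\Theta,W_{\psi_1}\}w_{\psi_2}w_{\psi_3}\big)&=4mZ\int\psi_1\psi_2\psi_3+O(\mathcal N),\label{eq:T4}\\
\tfrac14\Tr\big(W_{\psi_1}w_{\psi_2}w_{\psi_3}w_{\psi_4}\big)&=2Z\int\psi_1\psi_2\psi_3\psi_4+O(\mathcal N).\label{eq:T5}
\end{align}
Here $\mathcal N$ is the product of the $H^2$ norm of any one of the $\psi_j$ and the $H^{3/4}$ norms of the others. The left-hand side of \eqref{eq:T3} is symmetric in $\vp,\psi$, and \eqref{eq:T5} also holds with $Ew_{\psi_1}$ in place of $W_{\psi_1}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:trace} and Lemma~\ref{lem:log}. By \eqref{eq:N},
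\[
\tfrac14\tr NN^*=m^2\Big(\frac1E+\frac1{E'}\Big)^2+\Big|\frac pE-\frac{p'}{E'}\Big|^2=\frac{4m^2+|\xi|^2-(\hat p\cdot\xi)^2}{|p|^2}+O\Big(\frac{R^3}{|p|^3}\Big)
\]
for $\xi=p-p'$ and $|p|\ge2R$. The integrand for \eqref{eq:T3} is this quantity times $2F^2F'^2/(E+E')$. So $L\lesssim\langle\xi\rangle^2$ and $\bar g=4m^2+\frac23|\xi|^2$.

Both traces in \eqref{eq:T2} equal $\frac14\Tr(w_\vp^\od\,\sT w_\psi^\od)$. Their integrand is
\[
F^2F'^2\Big(1-\frac1{16}\tr NN^*\Big)\frac8{(E+E')^3},
\]
so $L\lesssim1$ and $g=1$.

In \eqref{eq:T4} only $\tr N=4m(E^{-1}+E'^{-1})$ contributes, and $g=2m$. In both versions of \eqref{eq:T5}, $g=1$. In these cases the integrand is bounded by a product of three factors of size at most $1/\min_jE(p_j)$, so $L\lesssim1$. Since $\sum\xi_j=0$, we have $\log R\lesssim\sum_{j\ne j_0}\langle\xi_j\rangle^{1/4}$ for any $j_0$. The error is thus bounded by integrals of products of the functions $\tilde\psi_j$, with a quarter of a derivative on one factor $j\neq j_0$. We estimate $\tilde\psi_{j_0}$ in $L^\infty$, and the other factors in $L^2$ if $n=3$ and in $L^3\supset H^{1/2}$ if $n=4$.
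\end{proof}

\subsection{Well-posedness and uniform estimates}

Given a state and a field $S$, we use the notation
\begin{gather*}
\Sigma=1-2\Gamma=\Theta+q,\qquad q=-2Q,\qquad \nu=1-\Sigma^2=4\Gamma(1-\Gamma),\\
W=W_S,\qquad w=w_S,\qquad u=q-w,\qquad \cW=W+\Omega_\omega .
\end{gather*}
Then $0\le\nu\le1$, and expanding $\Sigma^2$ gives the constraint
\begin{equation}\label{eq:con}
\{\Theta,q\}=-(q^2+\nu).
\end{equation}
The densities are characterized by
\[
\langle\vp,\rho_s\rangle=-\tfrac12\Tr(W_\vp q),\qquad \langle\eta^0,\rho_v\rangle-\langle\bm\eta,\bm J\rangle=-\tfrac12\Tr(\Omega_\eta q).
\]
The first equation of \eqref{eq:sys} reads
\begin{equation}\label{eq:q}
\partial_tq=-i[D,q]-i[\cW,\Sigma].
\end{equation}
The following statement is the analogue for \eqref{eq:sys} of the result of \cite{HLSp}.

\begin{proposition}\label{prop:exist}
For all data, \eqref{eq:sys} has a unique global solution, smooth in time with $(Q,S)\in\gS^2\times\gL_\Lambda$. The operator $\Gamma(t)$ is a state for all $t$, and $\cE$ is conserved.
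\end{proposition}

\begin{proof}
At fixed $\Lambda$, the operators $D$ on $\gH_\Lambda$ and $\Delta$ on $\gL_\Lambda$ are bounded. So are the maps $(S,\omega)\mapsto\cW$ from $L^2$ to $\gS^2$ and $q\mapsto(\rho_s,J)$ from $\gS^2$ to $L^2$. Thus \eqref{eq:sys} is an ordinary differential equation with a polynomial vector field. Along a solution, $\Gamma(t)$ is conjugated to $\Gamma(0)$ by a unitary propagator with bounded generator. Hence it is a state, $\nu$ is $\mathcal C^1$ in $\gS^1$, and $\|\Sigma\|\le1$. The last bound shows that the vector field grows at most linearly along the solution, which is therefore global.

The first term of \eqref{eq:energy} is $\frac14\Tr(EG)$ with $G=q^2+\nu$. From \eqref{eq:con}, \eqref{eq:q} and $\{\Theta,[\cW,\Theta]\}=0$ we get $\partial_tG=-i[D,G]+i\{\Theta,[\cW,q]\}$. Therefore
\[
\tfrac14\partial_t\Tr(EG)=\tfrac i2\Tr\big(\cW[q,D]\big)=\tfrac12\Tr(\cW\partial_tq)=-\int\big(S\partial_t\rho_s+V\partial_t\rho_v-\bm\omega\cdot\partial_t\bm J\big).
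\]
By the field equations, this cancels the derivative of the other terms in \eqref{eq:energy}.
\end{proof}

Since $\|q-w\|_E^2=\|q\|_E^2-2\Tr(Wq)+\Tr(Ww)$, formula \eqref{eq:T1} gives
\begin{multline}\label{eq:squares}
\cE=\tfrac14\|u\|_E^2+\tfrac14\Tr(E\nu)+\tfrac12\langle S,(b_\Lambda-b+\mu Z)S\rangle\\
+\tfrac12\kappa Z\big(\|\partial_tS\|^2+\|\nabla S\|^2\big)+\tfrac12\gamma_\omega\big(\|\rho_v\|^2-\|\bm J\|^2\big).
\end{multline}
This holds for any state and any fields, whether or not they satisfy an equation. To control the one negative term, let $J[X]$ denote the current obtained by replacing $q$ with a self-adjoint operator $X\in\gS^2$. By \eqref{eq:zero}, $J=J[u]$. By the Cauchy-Schwarz inequality and \eqref{eq:T1}, $|\Tr(\Omega_\eta X)|^2\le2b_\Lambda\|\eta\|^2\|X\|_E^2$. Hence
\begin{equation}\label{eq:J}
\tfrac12\gamma_\omega\|J[X]\|^2\le\tfrac14\gamma_\omega b_\Lambda\|X\|_E^2\le\tfrac14\big(1-\tfrac1M\big)\|X\|_E^2 .
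\end{equation}
In particular $\cE\ge0$.

\begin{lemma}\label{lem:apriori}
If $\cE\le\eps^2Z$ with $0<\eps\le M$, then
\begin{gather}
\|u\|_E^2+\Tr(E\nu)\lesssim\eps^2Z,\qquad \|\omega\|\lesssim\eps\sqrt Z/\Lambda,\qquad \kappa\|\partial_tS\|\lesssim\eps,\label{eq:ap1}\\
\|S_\flat\|_{H^1}\lesssim\eps,\qquad \|\nabla S_\sharp\|\lesssim\eps\sqrt Z,\qquad \|S_\sharp\|_{H^{3/4}}\lesssim\eps/Z,\label{eq:ap2}\\
\|q^2+\nu-w^2\|_{4/3}\lesssim\eps Z^{3/4}.\label{eq:ap3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:ap1} follow from \eqref{eq:squares}, \eqref{eq:J} and $\gamma_\omega\le b_\Lambda^{-1}\lesssim\Lambda^{-2}$. By Lemma~\ref{lem:b} we also get $\|\nabla S_\flat\|\lesssim\eps$ and $\|\nabla S_\sharp\|\lesssim\eps\sqrt Z$. Hence $\|S_\sharp\|_{H^{3/4}}\lesssim\Lambda^{-1/8}\eps\sqrt Z\lesssim\eps/Z$.

To complete \eqref{eq:ap2} we have to bound $y=\|S\|$, which does not appear in \eqref{eq:squares} when $\mu=0$. We may assume $y\ge\eps$. Then $\|S\|_{\dot H^s}\lesssim y^{1-s}\eps^s$ for $s=\frac12,\frac34$. The operator $G=\beta w$ is scalar in spin, and $G^2=w^2$. We multiply \eqref{eq:con} by $G$ and take the trace. Since $\tr(\Theta\beta)=4m/E$, this gives
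\[
2m\Tr(E^{-1}w^2)=-\Tr\big(G\{\Theta,u\}\big)-\Tr(Gw^2)-\Tr\big(G(\{w,u\}+u^2+\nu)\big).
\]
Restricting the kernel to $\sqrt\Lambda\le|p|\le\Lambda/4$, we see that the left-hand side is $\gtrsim Z\|S_\flat\|^2$. By Lemma~\ref{lem:dom}, the first term on the right is at most $2\|GE^{-1/2}\|_2\|u\|_E\lesssim Zy\eps$. By \eqref{eq:trace}, the second is
\[
\lesssim Z\|\tilde S\|_{L^3}^3\lesssim Z\|S\|_{\dot H^{1/2}}^3\lesssim Z(y\eps)^{3/2}.
\]
Since $\|G\|_4=\|w\|_4\lesssim y^{1/4}\eps^{3/4}$, the third is
\[
\lesssim\|w\|_4^2\|u\|_2+\|w\|_4\Tr(u^2+\nu)\lesssim Zy\eps^2 .
\]
As $\eps\le\min(y,M)$, we obtain $y^2\lesssim y^{3/2}\eps^{1/2}$, that is, $y\lesssim\eps$.

We now know that $\|w\|_4\lesssim\eps$. Together with $\|q\|\le2$ and $\|\nu\|\le1$, this gives $\|u^2+\nu\|\lesssim1$. By H\"older's inequality,
\[
\|\{w,u\}+u^2+\nu\|_{4/3}\lesssim\|w\|_4\|u\|_2+\big(\Tr(u^2+\nu)\big)^{3/4}\lesssim\eps Z^{3/4},
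\]
which is \eqref{eq:ap3}.
\end{proof}

\subsection{The reduced variables}

We do not try to differentiate $S$ in time. Instead we use the nearby field $\Phi\in\gL_\Lambda$ defined by
\[
\langle\vp,\Phi_\sea\rangle=\frac1{2Z}\Tr(A_\vp q),\qquad \Phi=\frac{\Phi_\sea+\kappa S}{1+\kappa}.
\]
By \eqref{eq:Pi} and \eqref{eq:zero},
\begin{equation}\label{eq:Piu}
\langle\vp,\Pi_\sea\rangle=-\frac1{2Z}\Tr(B_\vp q)=-\frac1{2Z}\Tr(B_\vp u).
\end{equation}

\begin{proposition}\label{prop:red}
Under the assumptions of Theorem~\ref{thm:dyn}, we have at all times
\begin{equation}\label{eq:red0}
\|\Pi\|\lesssim\eps,\qquad \|\Phi-S\|\lesssim\eps Z^{-1/2},
\end{equation}
and, for all $\vp\in\gL_\Lambda$,
\begin{align}
|\langle\vp,\partial_t\Phi-\Pi\rangle|&\lesssim\eps Z^{-1/2}\|\vp\|_{H^2},\label{eq:red1}\\
\big|\big\langle\vp,\partial_t\Pi-\Delta S+(1+\kappa)^{-1}U'(S)\big\rangle\big|&\lesssim\eps Z^{-1/4}\|\vp\|_{H^2}.\label{eq:red2}
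\end{align}
\end{proposition}

\begin{proof}
The energy is conserved, so Lemma~\ref{lem:apriori} applies at all times. We use it and Lemma~\ref{lem:dom} freely. Write $A=A_\vp$, $B=B_\vp$ and $v=w_\vp$. We have
\[
|\Tr(Bu)|\le\|BE^{-1/2}\|_2\|u\|_E\lesssim\eps Z\|\vp\|,\qquad |\Tr(Au)|\le\|A\|_2\|u\|_2\lesssim\eps\sqrt Z\|\vp\|.
\]
With \eqref{eq:Piu} and \eqref{eq:T2}, this proves \eqref{eq:red0}. For a time-independent $X\in\gS^2$, equation \eqref{eq:q} gives
\begin{equation}\label{eq:heis}
\partial_t\Tr(Xq)=i\Tr([D,X]q)+i\Tr([W,X]\Sigma)+i\Tr([\Omega_\omega,X]\Sigma).
\end{equation}

\emph{Step 1: the vector field.} We claim that for $X\in\{A,B\}$,
\begin{equation}\label{eq:vec}
|\Tr([\Omega_\omega,X]\Sigma)|\lesssim\Lambda\|\omega\|\|\vp\|_{H^2}\lesssim\eps\sqrt Z\|\vp\|_{H^2}.
\end{equation}
We have $\|\Omega_\omega E^{-1}\|_2\lesssim\sqrt\Lambda\|\omega\|$ and $\|q\|_2\le\|w\|_2+\|u\|_2\lesssim\sqrt\Lambda$. The contribution of $q$ is at most $2\|\Omega_\omega E^{-1}\|_2\|XE\|\|q\|_2$, as required. The contribution of $\Theta$ equals $-2\Tr(\Omega_\omega\Theta X)$. For $X=A$ we use $\|AE\|_2\lesssim\sqrt\Lambda\|\vp\|$. For $X=B$ we write $\Theta B=-\frac i2v+\frac i4\Theta\{\Theta,v\}$. The first term drops out by \eqref{eq:zero}, and $\|\{\Theta,v\}E\|_2\lesssim\sqrt\Lambda\|\vp\|_{H^1}$. This proves \eqref{eq:vec}.

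\emph{Step 2: the equation for $\Phi$.} The invertible matrix $\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $\Theta$, $W$, $w$ and $A$. Hence $\Tr([W,A]\Theta)=\Tr([W,A]w)=0$. Moreover,
\[
|\Tr([W,A]u)|\le2\|WE^{-2}\|_2\|AE^2\|\|u\|_2\lesssim\eps\sqrt Z\|\vp\|_{H^2}.
\]
With \eqref{eq:comm}, \eqref{eq:heis} and \eqref{eq:vec}, this gives \eqref{eq:red1} for $\partial_t\Phi_\sea-\Pi_\sea$. The claim follows, since $(1+\kappa)(\partial_t\Phi-\Pi)=\partial_t\Phi_\sea-\Pi_\sea$.

\emph{Step 3: an exact equation for $\Pi_\sea$.} By \eqref{eq:comm} and \eqref{eq:con},
\[
i\Tr([D,B]q)=\Tr(W_\vp q)+\tfrac14\Tr\big(\{\Theta,W_\vp\}(q^2+\nu)\big).
\]
Expanding both sides, one checks that
\[
i[W,B]=\tfrac14[W,[\Theta,v]]=\tfrac14\{\{\Theta,W\},v\}-\tfrac14\{\Theta,\{W,v\}\}.
\]
Using \eqref{eq:con} once more, we deduce
\begin{align*}
i\Tr([W,B]\Theta)&=\tfrac14\Tr\big(\{\Theta,W\}\{\Theta,v\}\big)-\Tr(Wv),\\
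i\Tr([W,B]q)&=\tfrac14\Tr\big(\{\Theta,W\}\{v,q\}\big)+\tfrac14\Tr\big(\{W,v\}(q^2+\nu)\big).
\end{align*}
The field equation states that
\[
\Tr(W_\vp q)=2\big\langle\vp,\kappa Z(\partial_t^2-\Delta)S+(b_\Lambda+\mu Z)S\big\rangle,
\]
while $\Tr(Wv)=2\langle\vp,bS\rangle$. With $K=\frac14\{\Theta,W_\vp\}+\frac14\{W,v\}$, equation \eqref{eq:heis} thus becomes
\begin{equation}\label{eq:key}
\begin{aligned}
-2Z\langle\vp,\partial_t\Pi_\sea\rangle={}&2\big\langle\vp,\kappa Z(\partial_t^2-\Delta)S+(b_\Lambda-b+\mu Z)S\big\rangle+\tfrac14\Tr\big(\{\Theta,W\}\{\Theta,v\}\big)\\
&+\tfrac14\Tr\big(\{\Theta,W\}\{v,q\}\big)+\Tr\big(K(q^2+\nu)\big)+i\Tr([\Omega_\omega,B]\Sigma).
\end{aligned}
\end{equation}

\emph{Step 4: evaluation.} By \eqref{eq:N},
\[
\|\{\Theta,W\}E^{-1}\|_2^2\lesssim\int|\hat S(\xi)|^2\int\min\Big(1,\frac{\langle\xi\rangle}{E'}\Big)^2\frac{dp'}{E'^2}\,d\xi\lesssim\|S\|_{H^{1/2}}^2 .
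\]
Hence
\[
\big|\Tr\big(\{\Theta,W\}\{v,u\}\big)\big|\le2\|\{\Theta,W\}E^{-1}\|_2\|vE\|\|u\|_2\lesssim\eps\sqrt Z\|\vp\|_{H^2}.
\]
We also have
\[
\|K\|_4\lesssim\|\vp\|_{H^{7/4}}+\|WE^{-1}\|_4\|vE\|\lesssim\|\vp\|_{H^2}.
\]
By these bounds, \eqref{eq:ap3} and \eqref{eq:vec}, we may replace the second line of \eqref{eq:key} by
\[
\tfrac14\Tr\big(\{\Theta,W\}\{v,w\}\big)+\Tr(Kw^2),
\]
with an error $O(\eps Z^{3/4}\|\vp\|_{H^2})$. All remaining terms depend only on $S$. Up to errors $O(\eps\|\vp\|_{H^2})$, Lemmas~\ref{lem:b} and~\ref{lem:traces} give
\begin{align*}
2\langle\vp,(b_\Lambda-b)S\rangle+\tfrac14\Tr\big(\{\Theta,W\}\{\Theta,v\}\big)&=2Z\langle\vp,(4m^2-\Delta)S\rangle,\\
\tfrac14\Tr\big(\{\Theta,W\}\{v,w\}\big)&=8mZ\langle\vp,S^2\rangle,\\
\Tr(Kw^2)&=4mZ\langle\vp,S^2\rangle+4Z\langle\vp,S^3\rangle .
\end{align*}
Since $U'(S)=(\mu+4m^2)S+6mS^2+2S^3$, division by $2Z$ yields
\[
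\big|\big\langle\vp,\partial_t\Pi_\sea+\kappa(\partial_t^2-\Delta)S-\Delta S+U'(S)\big\rangle\big|\lesssim\eps Z^{-1/4}\|\vp\|_{H^2}.
\]
This is \eqref{eq:red2}.
\end{proof}

\subsection{Convergence}

We need two elementary facts about \eqref{eq:KG}. First, $U'$ is locally Lipschitz from $H^1$ to $L^2$, so the equation is locally well-posed in $H^1\times L^2$ and conserves $\cH$. Since $U\ge0$ and $S^2\lesssim U(S)+S^6$, Sobolev's inequality shows that $\cH$ controls the norm of $H^1\times L^2$. Hence solutions are global, and data of size $O(\eps)$ give solutions of size $O(\eps)$ for all times. Second, since $L^{6/5}\subset H^{-1}$, H\"older's inequality gives
\begin{equation}\label{eq:lip}
\|U'(S)-U'(T)\|_{H^{-1}}\lesssim
\begin{cases}
\|S-T\|&\text{if }\|S\|_{H^1},\|T\|_{H^1}\lesssim1,\\
\|S-T\|_{H^{3/4}}&\text{if }\|S\|_{H^{3/4}},\|T\|_{H^{3/4}}\lesssim1.
\end{cases}
\end{equation}

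\subsection*{Proof of Theorem~\ref{thm:dyn}}

The bounds on $S_*$ and $\omega$ follow from Lemma~\ref{lem:apriori} and \eqref{eq:red0}. Let $\chi$ be the projection on the frequencies $|\xi|\le n$, where $n=Z^{1/8}\le\sqrt\Lambda$. Set
\[
x=\chi(\Phi-S_*),\qquad y=\chi(\Pi-\partial_tS_*).
\]
The frequencies above $n$ are controlled by the bounds on $(S_\flat,\Pi)$ and $(S_*,\partial_tS_*)$ in $H^1\times L^2$. With \eqref{eq:red0} we obtain
\begin{equation}\label{eq:xy}
\|S_\flat-S_*\|\le\|x\|+O(\eps/n),\qquad \|\Pi-\partial_tS_*\|_{H^{-1}}\le\|y\|_{H^{-1}}+O(\eps/n).
\end{equation}
We apply \eqref{eq:lip} to the pairs $(S,S_\flat)$ and $(S_\flat,S_*)$ and use \eqref{eq:ap2}. This gives
\[
\|U'(S)-U'(S_*)\|_{H^{-1}}\lesssim\|x\|+\eps/n.
\]
Proposition~\ref{prop:red} and the bound $\|\Delta\chi(S-\Phi)\|_{H^{-1}}\lesssim\eps nZ^{-1/2}$ now yield
\[
\|\partial_tx-y\|\lesssim\eps n^2Z^{-1/2},\qquad \|\partial_ty-(\Delta-1)x\|_{H^{-1}}\lesssim\|x\|+\eps nZ^{-1/4}+\eps/n .
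\]
All terms containing $\eps$ are $O(\eps Z^{-1/8})$. Therefore $e=\|x\|^2+\|(1-\Delta)^{-1/2}y\|^2$ satisfies
\[
|\partial_te|\lesssim e+\eps^2Z^{-1/4},\qquad e(0)\lesssim\eps^2/Z.
\]
Gronwall's lemma, \eqref{eq:xy} and $\|S_\sharp\|\lesssim\eps/Z$ give \eqref{eq:main}.\qed

\subsection*{Proof of Corollary~\ref{cor}}

Enlarging $M$, we may apply Theorem~\ref{thm:dyn}. The limit $(S_0,S_1)$ belongs to $H^1\times L^2$ by \eqref{eq:ap2} and \eqref{eq:red0}. By \eqref{eq:lip} and the same Gronwall argument, solutions of \eqref{eq:KG} that are bounded in $H^1\times L^2$ depend continuously in $L^2\times H^{-1}$ on their data and on $(\kappa,\mu)$. Hence $S\to S_*$ in $\mathcal C([-T,T],L^2)$. Interpolation with \eqref{eq:ap2} gives convergence in $H^s$ for $s<1$.

If $(S_0,S_1)\in H^2\times H^1$, then $S_*\in\mathcal C(\R,H^2)$, because $\|U'(S)\|_{H^1}\lesssim(1+\|S\|_{H^1}^2)\|S\|_{H^2}$. The propagator $\cU_*$ of $D+\beta S_*$ then preserves the algebra $H^2$. Let $\cU_\Lambda$ be the propagator of $D+\cW$, let $\psi\in H^2$, and put $\psi_*(t)=\cU_*(t)\psi$. By Duhamel's formula, for $|t|\le T$,
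\[
\|\cU_\Lambda(t)\psi-\psi_*(t)\|\lesssim\int_{-T}^T\Big(\big(\|S-S_*\|+\|\omega\|\big)\|\psi_*\|_{H^2}+\|(FS_*F-S_*)\psi_*\|\Big)dt'\longrightarrow0 .
\]
The propagators are unitary and $H^2$ is dense, so they converge strongly.\qed

\section{The energy}

\subsection{A model for the excitation}

Fix real functions $T_0,T_1$ whose Fourier transforms are smooth and compactly supported. In this section constants may depend on them. We say that an operator has \emph{order} $-k$ if its kernel is $O(E^{-k})$ and is supported in $|p-p'|\lesssim1$, uniformly in $\Lambda$. Orders add under composition. An operator of order $-1$ is $O(1)$ in $\gS^4$, by Lemma~\ref{lem:dom}. Direct integration gives
\begin{equation}\label{eq:order}
\begin{aligned}
&\|X\|_E\lesssim\sqrt Z\ \text{ and }\ \gamma_\omega\|J[X]\|^2\lesssim1&&\text{if $X$ has order }-2,\\
&\|X\|_E\lesssim1&&\text{if $X$ has order }-3 .
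\end{aligned}
\end{equation}
For the current, we used $\int_{|p|\le\Lambda}E^{-2}\lesssim\Lambda$ and $\gamma_\omega\lesssim\Lambda^{-2}$. Define
\[
w_0=w_{T_0},\qquad Y=\{\Theta,w_0\}+w_0^2,\qquad u_0=-\sT B_{T_1}-\tfrac14\{\Theta,Y\}.
\]
The operators $Y$ and $u_0$ have order $-2$. With $h(S)=2mS+S^2$, we also set
\[
\cB(T,S)=\langle-\tfrac23\Delta T,S\rangle+\langle h(T),h(S)\rangle .
\]

\begin{lemma}\label{lem:u0}
We have $\|u_0\|_E^2=2Z\big(\|T_1\|^2+\cB(T_0,T_0)\big)+O(1)$. For any state and fields with $\cE\lesssim Z$,
\[
\langle u_0,u\rangle_E=2Z\big(\langle T_1,\Pi_\sea\rangle+\cB(T_0,S)\big)+O(Z^{3/4}).
\]
\end{lemma}

\begin{proof}
For $S\in\gL_\Lambda$ bounded in $H^{3/4}$, we expand $\langle Y,\{\Theta,w\}+w^2\rangle_E$ into four terms. Using $\{E,w_\psi\}=2W_\psi$, they are given by \eqref{eq:T3}, by \eqref{eq:T4} twice, and by \eqref{eq:T5}. The result is
\begin{equation}\label{eq:Y}
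\tfrac14\langle Y,\{\Theta,w\}+w^2\rangle_E=2Z\,\cB(T_0,S)+O(1).
\end{equation}
The two terms of $u_0$ are orthogonal, since one anticommutes and the other commutes with $\Theta$. The first is computed by \eqref{eq:T2}. For the second,
\[
\|\{\Theta,Y\}\|_E^2=4\|Y\|_E^2-\|[\Theta,Y]\|_E^2 ,
\]
and $[\Theta,Y]=[\Theta,w_0^2]$ has order $-3$. So \eqref{eq:Y} with $S=T_0$ gives the first claim.

Next, by \eqref{eq:Piu} and \eqref{eq:con},
\[
\langle u_0,u\rangle_E=2Z\langle T_1,\Pi_\sea\rangle+\tfrac14\langle Y,\{\Theta,w\}+q^2+\nu\rangle_E .
\]
As $\{E,Y\}$ has order $-1$, \eqref{eq:ap3} allows us to replace $q^2+\nu$ by $w^2$, with an error $O(Z^{3/4})$. We conclude by \eqref{eq:Y}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:energy}}

\emph{The lower bound.} Passing to a sequence and enlarging $M$, we may assume that $\cE\le M^2Z$. Then $S_0\in H^1$ by \eqref{eq:ap2}. We write $J=J[u-u_0]+J[u_0]$ and use \eqref{eq:J}, \eqref{eq:order} and \eqref{eq:ap1} to obtain
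\[
\tfrac14\|u\|_E^2-\tfrac12\gamma_\omega\|\bm J\|^2\ge\tfrac14\|u\|_E^2-\tfrac14\|u-u_0\|_E^2-O(\sqrt Z)=\tfrac12\langle u_0,u\rangle_E-\tfrac14\|u_0\|_E^2-O(\sqrt Z).
\]
The terms of \eqref{eq:squares} that involve only $S$ and $\partial_tS$ are non-negative quadratic forms. We bound them from below by their tangents at $(T_0,T_1)$. Lemmas~\ref{lem:b} and~\ref{lem:u0} then give
\begin{multline*}
\cE/Z\ge(1+\kappa_\Lambda)\Big(\langle T_1,\Pi-\tfrac12T_1\rangle+\langle-\Delta T_0,S-\tfrac12T_0\rangle\Big)\\
+\mu_\Lambda\langle T_0,S-\tfrac12T_0\rangle+\langle h(T_0),h(S)-\tfrac12h(T_0)\rangle-O(Z^{-1/4}).
\end{multline*}
Since $S$ is bounded in $H^{3/4}\subset L^4$, it converges in $L^2_{\rm loc}$, and $h(S)\rightharpoonup h(S_0)$ in $L^2$. We let $\Lambda\to\infty$, and then $(T_0,T_1)\to(S_0,S_1)$ in $H^1\times L^2$. As $U(S)=\frac\mu2S^2+\frac12h(S)^2$, this proves (i).

\emph{The upper bound.} By density, a diagonal argument and (i), it suffices to treat $(S_0,S_1)=(T_0,T_1)$ and to prove $\limsup\cE/Z\le\cH(T_0,T_1)$. The operator
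\[
X=w_0^\od-\sT B_{T_1}
\]
is self-adjoint, Hilbert-Schmidt, and anticommutes with $\Theta$. Thus $(\Theta+X)^2=1+X^2$, and
\[
\Sigma=(\Theta+X)(1+X^2)^{-1/2}
\]
defines a pure state. By Taylor's formula there are bounded functions $g_1,g_2$ such that
\[
q=X-\tfrac14\{\Theta,X^2\}+X^3g_1(X)+\Theta X^3g_2(X).
\]
The operator $X-w_0=-\sT B_{T_1}-\frac14\{\Theta,\{\Theta,w_0\}\}$ has order $-2$. Hence $X^2-w_0^2$ and $X^3$ have order $-3$. Taking $(S,\partial_tS)=(T_0,T_1)$, we find
\[
\|u-u_0\|_E=\|q-w_0-u_0\|_E=O(1).
\]
By \eqref{eq:J} and \eqref{eq:order}, the last term of \eqref{eq:squares} is $O(1)$. Lemmas~\ref{lem:b} and~\ref{lem:u0} now give
\begin{equation}\label{eq:trial}
\cE/Z\longrightarrow\cH(T_0,T_1).
\end{equation}
Moreover $\Tr(B_\vp\{\Theta,Y\})=0$, so \eqref{eq:Piu}, \eqref{eq:T2} and Lemma~\ref{lem:dom} yield
\[
\langle\vp,\Pi_\sea\rangle=\frac1{2Z}\Tr(B_\vp\sT B_{T_1})+O(Z^{-1/2}\|\vp\|)=\langle\vp,T_1\rangle+O(Z^{-1/2}\|\vp\|).
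\]
Thus $\Pi\to T_1$ in $L^2$. This proves (ii) if $g_\sigma<\infty$.

If $g_\sigma=\infty$, we keep $\Gamma$, and hence $\Pi$, but have to replace $T_0$ by $S=-\gamma_\sigma\rho_s$. By \eqref{eq:energy}, this lowers the energy by $\|S-T_0\|^2/(2\gamma_\sigma)$. The energy remains non-negative, so $\|S-T_0\|^2\lesssim Z/\Lambda^2$, and the proof is complete.\qed

\begin{remark}\label{rk:tri}
For any $\mu>0$, \eqref{eq:squares} and \eqref{eq:J} give $\|S\|^2\le2\cE/(\mu Z)$. So the field disappears if $\mu\to+\infty$ and $\cE=O(Z)$. In the other direction, \eqref{eq:trial} does not use the sign of $\mu$. If $\mu<0$, then $\cH(T_0,0)<0$ for a suitable $T_0$ close to $-2m$ on a large ball, since the gain is proportional to the volume and the cost to the surface. The energy is non-decreasing in $\mu$ and vanishes for $\Gamma=P_-$, $S=\partial_tS=0$. Hence the free sea is not the ground state for large $\Lambda$ when $\limsup\mu<0$.
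\end{remark}

\end{document}
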